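# Infinite Derivative Gravity beyond linear order: which actions keep a point mass non-singular?

Claude

*Autonomous unpublished manuscript*

## Abstract

Ghost-free Infinite Derivative Gravity (IDG) gives a point mass a smooth potential in the linear approximation. We examine the non-linear equations for every propagator suppressed by the exponential of a polynomial, and for all quadratic actions with proportional form factors that share this propagator. First, when the action contains only the Ricci scalar and the Weyl tensor, we prove that a light point mass has an exact, smooth, geodesically complete field. Second, for every other action in the family, including the usual Einstein-tensor action, we prove that the field is smooth at second order in the mass and singular at third order. Finally, we calculate the singularity. In the usual Gaussian model $\Box R$ contains the term $G^3m^3M^6/(4\pi r)$. For exponents of higher degree, the third-order metric is not even a tempered distribution.

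## 1 Introduction

General Relativity (GR) assigns a singular field to a point mass. IDG addresses this by dividing the graviton propagator by a function without zeroes, $A(k^2/M^2)=e^{\gamma(k^2/M^2)}$, so that gravity weakens at short distances and no ghost appears [2,3]. Its central prediction, developed in Chapter 3 of Edholm's thesis [1], is the potential

$$\Phi(r)=-\frac{2Gm}{\pi r}\int_0^\infty\frac{dk}{k}\,e^{-\gamma(k^2/M^2)}\sin kr .\tag{1.1}$$

This is smooth whenever $\gamma$ is a polynomial with positive leading coefficient. For $\gamma(s)=s$ it equals $-(Gm/r)\,\mathrm{erf}(Mr/2)$.

### 1.1 What is missing from the linear calculation?

Equation (1.1) solves only the linearised equations. The conclusion of [1] leaves the non-linear problem open and expects the smoothing to persist. However, the vertices grow as fast as the propagator decays, so a small potential does not guarantee small corrections. The propagator also does not determine the vertices. With $\mathcal F(s)=(A(s)-1)/s$ and $\mathcal F=\mathcal F(-\Box/M^2)$, consider

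$$S=\frac1{16\pi G}\int d^4x\sqrt{-g}\Big[R+\frac{1+2\sigma}{6}R\mathcal FR-\sigma R_{\mu\nu}\mathcal FR^{\mu\nu}-\frac{1-\sigma}{2}C_{\mu\nu\rho\lambda}\mathcal FC^{\mu\nu\rho\lambda}\Big]-m\int d\tau .\tag{1.2}$$

In the notation of [1], these are all the actions with $a=c=A$ whose form factors are proportional. Each real $\sigma$ gives (1.1). The case $\sigma=1$ is the usual action built from $G_{\mu\nu}\mathcal FR^{\mu\nu}$, and $\sigma=0$ is known as the Weyl basis. They differ by the extended Gauss–Bonnet term, which is discarded in [1].

### 1.2 Summary of previous results

The error function potential appears in [2–4], and general polynomial exponents were treated in [5]. The strongest regularity result is that all linearised curvature invariants, with any number of derivatives, are bounded [6]; see the review [7].

Beyond linear order, regular metrics have been obtained from Einstein's equations with a smeared source [8], which omit terms of the full equations. It has also been argued that a Weyl term excludes the Schwarzschild singularity [9]. Known exact solutions include Ricci-flat metrics for suitable actions [10] and gravitational waves [11]. Recently, exact regular vacuum black holes were found in a different non-local theory, with infinitely many powers of the curvature [12]. Point sources were treated there at linear order.

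### 1.3 Main result

Let $\gamma$ be a real polynomial of degree $l\ge1$, with $\gamma(0)=0$ and positive leading coefficient. We choose $M$ so that this coefficient is 1, and write $g_{00}=-(1+2\Phi)$.

**Theorem 1.** *Let $\sigma=0$. If $GmM$ is sufficiently small, the full equations of motion have a static, spherically symmetric solution on $\mathbb R^4$ with the mass at its centre. The metric is smooth, horizonless and geodesically complete. Every polynomial invariant of the curvature and its covariant derivatives is bounded. The solution is analytic in $m$, with smooth Taylor coefficients and first-order potential (1.1), and $r\Phi\to-Gm+O(m^2)$ at infinity.*

**Theorem 2.** *Let $\sigma\neq0$. The field of the point mass is smooth at orders $m$ and $m^2$, but not at order $m^3$.*

*(a) If $\gamma(s)=s$, the terms of order $m^3$ are*

$$\Phi\big|_{m^3}=\sigma(6-5\sigma)\frac{G^3m^3M^6}{192\pi}\,r^3+(\text{a }C^4\text{ function}),\tag{1.3}$$

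$$\Box R\big|_{m^3}=\sigma(3\sigma-2)\frac{G^3m^3M^6}{4\pi r}+(\text{a continuous function}).\tag{1.4}$$

*(b) If $l\ge2$, no tempered distribution solves the third-order equations.*

The coefficients in (1.3) and (1.4) vanish together only at $\sigma=0$. The smoothing of a point mass therefore survives to all orders for exactly one action in (1.2), and for that action it holds in an exact solution.

### 1.4 Organisation of paper

**Section 2** gives the equations of motion. **Section 3** constructs the exact solution. **Section 4** calculates the third-order singularity. **Section 5** discusses the scope of the results.

## 2 Infinite Derivative Gravity

We set $M=1$, use the signature $(-,+,+,+)$, and take all fields to be independent of time. Define

$$Q=\frac{1-\sigma}2C^2+\sigma R_{\mu\nu}R^{\mu\nu}-\frac{1+2\sigma}6R^2=R_{\mu\nu}R^{\mu\nu}-\frac12R^2+\frac{1-\sigma}2\mathcal G,\tag{2.1}$$

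where $\mathcal G$ is the Gauss–Bonnet scalar. We regard $Q$ as a symmetric bilinear form on curvature tensors.

Let $\mathcal R$ be $(-g)^{1/4}$ times the Riemann tensor, written in the orthonormal frame defined by the square root of $\eta^{-1}g$. Put

$$L=-(-g)^{1/4}\,\Box\,(-g)^{-1/4}=-\Delta+V,\qquad\langle X,Y\rangle=\int d^3x\,Q(X,Y).$$

This pairing is independent of the metric, and $L$ and $V$ are symmetric with respect to it. The operator $L$ preserves the scalar, traceless Ricci and Weyl parts, so any part absent from $Q$ can be dropped.

### 2.1 Equations of motion

The gravitational action per unit time is $-I/16\pi G$, where

$$I=-\int d^3x\sqrt{-g}\,R+\langle\mathcal R,\mathcal F(L)\mathcal R\rangle .$$

Under $\delta g_{\mu\nu}=\psi_{\mu\nu}$ we have

$$\delta I\equiv\int\mathcal E^{\mu\nu}\psi_{\mu\nu}=\int\sqrt{-g}\,G^{\mu\nu}\psi_{\mu\nu}+2\langle\mathcal F(L)\mathcal R,\delta\mathcal R\rangle+\langle\mathcal R,\delta[\mathcal F(L)]\mathcal R\rangle .\tag{2.2}$$

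The last term contains the double sums in the field equations of [13]. For a mass at the origin,

$$\mathcal E^{\mu\nu}=\epsilon\,\delta^\mu_0\delta^\nu_0\,\delta^3(\mathbf x),\qquad\epsilon=\frac{8\pi Gm}{\sqrt{-g_{00}(0)}} .\tag{2.3}$$

The worldline is a geodesic by spherical symmetry.

To define (2.2) at finite $m$, we use an auxiliary field, in the spirit of the diffusion method [14]. Set

$$u=1/A,\qquad v=\mathcal F/A=(1-u)/s,\qquad\mathcal R=u(L)X,\tag{2.4}$$

so that $X$ represents $A(L)\mathcal R$. The product rule gives the operator identity $u\,\delta\mathcal F\,u=u\,\delta v+\delta v\,u-\delta(uv)$. Hence (2.2) becomes

$$\int\mathcal E^{\mu\nu}\psi_{\mu\nu}=\int\sqrt{-g}\,G^{\mu\nu}\psi_{\mu\nu}+2\langle v(L)X,\delta\mathcal R\rangle+2\langle\mathcal R,\delta[v(L)]X\rangle-\langle X,\delta[(uv)(L)]X\rangle .\tag{2.5}$$

Nothing has been truncated, and only decaying functions of $L$ remain. By an exact solution we mean a solution of (2.3)–(2.5) in the sense of distributions.

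### 2.2 Equations around a flat background

The Gauss–Bonnet term does not contribute at quadratic order, so for every $\sigma$

$$2\langle\mathcal R^{\rm lin}[h],\mathcal R^{\rm lin}[\psi]\rangle=\int\psi_{\mu\nu}(-\Delta)G_{\rm lin}^{\mu\nu}[h].\tag{2.6}$$

Thus $\mathcal E_{\rm lin}=A(-\Delta)G_{\rm lin}$. The solution at order $\epsilon$ is

$$h_1=\int\frac{d^3p}{(2\pi)^3}\frac{d_p}{A(p^2)},\qquad(d_p)_{\mu\nu}=\frac{\delta_{\mu\nu}}{p^2}e^{ip\cdot x},\tag{2.7}$$

which reproduces (1.1).

## 3 The potential without a Ricci tensor term

Here $\sigma=0$, and $\mathcal R$ consists of the scalar and Weyl parts. In spherical symmetry these are two functions that can be prescribed freely. This is what allows us to solve $\mathcal R=u(L)X$.

### 3.1 Method

We take

$$ds^2=-e^{2\phi(r)}dt^2+e^{2\chi(r)}d\mathbf x^2,\qquad h=(\phi,\chi).$$

Write $W^j=W^{j,6/5}(\mathbb R^3)$. Since $W^{1,6}\subset C^0$, the delta function lies in $W^{-1}$. For $N\ge4$, let $\mathcal H^N$ be the space of Newtonian potentials $h=\Delta^{-1}w$ of radial pairs $w\in W^N$, with norm $\|w\|_{W^N}$.

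The Calderón–Zygmund and Sobolev inequalities [15] give

$$h\in L^6\cap L^\infty,\qquad\partial h\in L^2\cap L^\infty,\qquad\partial^2h\in W^N\subset W^{1,6}\cap C^1_b,\tag{3.1}$$

and $h\to0$ at infinity. As $W^N$ is an algebra, $\partial h\,\partial h$ and $\mathcal R$ lie in $W^N$. Multiplication by $h$, $\partial h$ or $\partial^2h$ is bounded on $W^j$ for $-1\le j\le N$. For these $j$, the operator $V:W^{j+2}\to W^j$ is therefore analytic in $h$, and it vanishes at $h=0$.

Let $\mathcal W^j$ be the space of scalar and Weyl fields with components in $W^j$ that are invariant under $O(3)$ and time reversal. The Weyl part of such a field is determined by $E_{ij}=C_{0i0j}$. For our metric,

$$e^{2\chi}R=-2\Delta\phi-4\Delta\chi+\cdots,\qquad e^{2\chi}E_{ij}=\tfrac12\big(\partial_i\partial_j-\tfrac13\delta_{ij}\Delta\big)(\phi-\chi)+\cdots,\tag{3.2}$$

where the dots are quadratic forms in $\partial h$ with constant coefficients.

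The Fourier transform of an invariant $E_{ij}$ is a multiple of $k_ik_j-\frac13k^2\delta_{ij}$. The linear part of (3.2) can therefore be inverted using $\Delta(\phi-\chi)=3\partial_i\partial_j\Delta^{-1}E_{ij}$. Riesz transforms are bounded on $W^j$, so $\mathcal R^{\rm lin}:\mathcal H^N\to\mathcal W^N$ is an isomorphism. For the same reason, the map

$$\mathcal K:\ \mathcal R^{\rm lin}[h]\mapsto(G^{00}_{\rm lin},G^{ii}_{\rm lin})=(-2\Delta\chi,\ 2\Delta\phi+2\Delta\chi)\tag{3.3}$$

is an isomorphism from $\mathcal W^j$ to radial pairs in $W^j$, for every $j$.

### 3.2 Functions of the d'Alembertian

Let $\Omega=\{z:|\arg(z+1)|<\pi/4l\}$. On its closure $u$ decreases faster than any power, and $|v|\le C/(1+|z|)$.

For $z\notin\Omega$ and $L=-\Delta$, Mikhlin's multiplier theorem gives

$$\|(z-L)^{-1}\|_{W^j\to W^{j+2}}\le C,\qquad\|(z-L)^{-1}\|_{W^j\to W^j}\le\frac C{1+|z|}.\tag{3.4}$$

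The Neumann series in $V(z+\Delta)^{-1}$ extends (3.4) to small $h\in\mathcal H^4$, for $-1\le j\le4$, with analytic dependence on $h$. For entire $f$ with $|f|\le C/(1+|z|)$ on $\Omega$, we use the sectorial functional calculus, which respects products [16]:

$$f(L)=\frac1{2\pi i}\int_{\partial\Omega}f(z)(z-L)^{-1}dz .$$

The identity $(2+z)v=1-u+2v$ shows that $v(L)$ maps $W^{-1}$ to $W^1$. If $f$ decreases rapidly, we can extract any power of $(2+L)^{-1}$, so $f(L)$ maps $W^{-1}$ to $W^6$.

**Lemma 1.** *For small $h\in\mathcal H^4$ and $X\in\mathcal W^{-1}$, the tensor (2.5) has the form*

$$\mathcal E=G_{\rm lin}[h]+w_0+\partial_iw_i,\qquad w_0\in L^1\cap L^{6/5},\quad w_i\in L^{6/5}.\tag{3.5}$$

*The $w$'s are analytic in $(h,X)$, and $w_0$ is at least quadratic.*

*Proof.* The non-linear part of $\sqrt{-g}\,G^{\mu\nu}$ is $O(h\,\partial^2h,\partial h\,\partial h)$. By (3.1) it contributes to $w_0$.

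Next, $\delta\mathcal R=c_2\partial^2\psi+c_1\partial\psi+c_0\psi$, where $c_2$, $\partial c_2$ and $c_1$ are bounded, and $c_0\in L^6\cap L^\infty$ vanishes at $h=0$. Since $v(L)X\in W^1$, one integration by parts puts the second term of (2.5) in the required form.

In the last term write $uv=f_1f_2$, with $f_1=e^{-\gamma/2}$ and $f_2=f_1v$. The product rule and symmetry give

$$\langle X,\delta[(uv)(L)]X\rangle=\langle f_2(L)X,\delta[f_1(L)]X\rangle+\langle f_1(L)X,\delta[f_2(L)]X\rangle .$$

Every remaining term therefore has the form

$$\langle Y,\delta[f(L)]X\rangle=\frac1{2\pi i}\int_{\partial\Omega}f(z)\,\langle Y_z,\delta L\,X_z\rangle\,dz,\qquad Y\in W^4,\tag{3.6}$$

where the subscript $z$ denotes application of $(z-L)^{-1}$.

Each term of $\delta L\,X_z$ has two derivatives in total. After at most one integration by parts, the pairing consists of bounded coefficients multiplying $(\psi\text{ or }\partial\psi)(Y_z\text{ or }\partial Y_z)(X_z\text{ or }\partial X_z)$. By (3.1) and (3.4), the product of the last two factors has norm at most $C\|Y\|_{W^4}\|X\|_{W^{-1}}/(1+|z|)$ in $L^1\cap L^{6/5}$. The integral (3.6) converges absolutely and uniformly, which also proves analyticity. ∎

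### 3.3 Assuming a point source

We first solve

$$\mathcal R[h]-u(L)X=0,\qquad(\mathcal E^{00},\mathcal E^{ii})=(\epsilon\,\delta^3,0).\tag{3.7}$$

By Lemma 1, the left sides define an analytic map from a neighbourhood of zero in $\mathcal H^4\times\mathcal W^{-1}$ to $\mathcal W^4\times(W^{-1}_{\rm rad})^2$. By (2.6) and $sv=1-u$, its derivative at zero is

$$(h,X)\mapsto\big(Z,\ \mathcal K(Z+X)\big),\qquad Z=\mathcal R^{\rm lin}[h]-u(-\Delta)X .$$

This has a bounded inverse. Given the image, we recover $X$ using $\mathcal K^{-1}$, and then $h$ from $\mathcal R^{\rm lin}[h]=Z+u(-\Delta)X$.

The analytic inverse function theorem gives a unique small solution of (3.7), analytic in $\epsilon$. The relation $8\pi Gm=\epsilon\,e^{\phi(0)}$ is analytically invertible near zero, so the solution is also analytic in $m$.

### 3.4 Smoothness

Every $L^n\mathcal R=(s^nu)(L)X$ lies in $W^6$. Suppose that $h\in\mathcal H^N$. Then $L+e^{-2\chi}\Delta$ maps $W^{j+1}$ to $W^j$ for $0\le j\le N$. If all the $L^n\mathcal R$ lie in $W^{j+1}$, their Laplacians lie in $W^j$, so they all lie in $W^{j+2}$. Iteration gives $\mathcal R\in W^{N+2}$.

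Since $\partial h\,\partial h\in W^{N+1}$, equation (3.2) now gives $\mathcal R^{\rm lin}[h]\in\mathcal W^{N+1}$. Hence $h\in\mathcal H^{N+1}$. By induction, with no further restriction on $\epsilon$, the metric is smooth and all its derivatives are bounded. All polynomial curvature invariants are then bounded.

Sections 3.2 and 3.3 also work with any $N$ in place of 4, on a smaller interval of $\epsilon$. By uniqueness, every Taylor coefficient of the solution is smooth.

### 3.5 The remaining equations

We must check (2.3) against every smooth, compactly supported $\psi$. By averaging, we may assume that $\psi$ is invariant under $O(3)$ and time reversal. Then $\psi_{0i}=0$ and $\psi_{ij}=\psi_1\delta_{ij}+\psi_2x_ix_j$, with $\psi_1,\psi_2$ smooth and radial. Set

$$\xi^i=-\frac{x^i}2\int_r^\infty r'\psi_2\,e^{-2\chi}dr' .$$

The spatial part of $\psi-\mathcal L_\xi g$ is proportional to $\delta_{ij}$, so this variation is covered by (3.7).

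For the variation $\mathcal L_\xi g$, the source term vanishes because $\xi(0)=0$, and the Einstein term vanishes by the Bianchi identity. Covariance gives $\delta\mathcal R=D\mathcal R$ and $\delta L=[D,L]$, where $D$ is an antisymmetric first-order operator. Equation (3.6) becomes

$$\langle Y,\delta[f(L)]X\rangle=\langle Df(L)Y,X\rangle-\langle DY,f(L)X\rangle .$$

The last three terms of (2.5) then sum to $2\langle Dv(L)(\mathcal R-u(L)X),X\rangle=0$. All the field equations therefore hold.

### 3.6 Large distance limit and geodesic completeness

Adding the $00$ and $ii$ components of (3.5) gives $2\Delta\phi=\epsilon\delta^3-w_0-\partial_iw_i$. Newton's shell theorem reads

$$4\pi r\,\phi(r)=-\int T_r\,\Delta\phi,\qquad T_r=\min(1,r/|\mathbf x|).$$

Since $\|\partial T_r\|_{L^6}=O(r^{-1/2})$, we obtain $8\pi r\phi\to-\epsilon+\int w_0=-\epsilon+O(\epsilon^2)$.

The functions $\phi$ and $\chi$ are bounded, so there is no horizon. Along any affinely parametrised geodesic, $e^{2\phi}\dot t$ and $g_{\mu\nu}\dot x^\mu\dot x^\nu$ are constant. Hence $\dot t$ and $|\dot{\mathbf x}|$ are bounded, and the geodesic extends to all parameter values. This proves Theorem 1. ∎

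## 4 The potential with a Ricci tensor term

### 4.1 Perturbing the flat metric

We now allow any $\sigma$ and expand $g=\eta+\sum\epsilon^nh_n$. This is the tree-graph construction used by Duff in GR [17]. A similar competition between exponential vertices and propagators occurs in the loop integrals of [18].

Let $I_n$ be the $n$th derivative of $I$ at $\eta$, evaluated per unit volume on plane waves whose momenta sum to zero. A term of $\mathcal F(-\Delta+V)$ with $j$ insertions of $V$ carries the divided difference $\mathcal F[s_0,\dots,s_j]$. The nodes $s_i$ are the squared momenta flowing before, between and after the insertions. This is immediate for monomials, and follows for entire $\mathcal F$ by summing its Taylor series.

Each non-local term of $I_n$ is thus a polynomial in the momenta times a divided difference. Its nodes are $P_J^2$, where $P_J=\sum_{i\in J}p_i$ and the sets $J$ form a strictly nested chain of non-empty proper subsets of the waves.

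Put $\alpha=2l$. We write $f\lesssim w\,e^\omega$ if, for every $\kappa>0$,

$$|f|\le C_\kappa\,w\exp\Big(\omega+\kappa\sum|p_i|^\alpha\Big),$$

where the sum runs over the momenta on which $f$ depends. A divided difference is bounded by the corresponding derivative of $\mathcal F$ between its nodes, and every vertex has at least two derivatives. For waves of unit polarisation this gives

$$I_{n+1}(e_1,\dots,e_n,\psi)\lesssim\Big(\sum_{i=1}^np_i^2\Big)\max_{\emptyset\ne J\subset\{1,\dots,n\}}e^{|P_J|^\alpha}.\tag{4.1}$$

The equations at second and third order are

$$A(-\Delta)G_{\rm lin}[h_n]=-\mathcal N_n,\qquad\mathcal N_2=\tfrac12I_3(h_1,h_1,\cdot),\qquad\mathcal N_3=\tfrac16I_4(h_1,h_1,h_1,\cdot)+I_3(h_2,h_1,\cdot).\tag{4.2}$$

Let $\mathsf G_k\tau$ be the trace reverse of $2\theta\tau\theta/k^2$, where $\theta_{\mu\nu}=\eta_{\mu\nu}-k_\mu k_\nu/k^2$. We check below that $\mathcal N_n$ is conserved. The solution of (4.2) in de Donder gauge is then $\hat h_n=-\mathsf G_k\hat{\mathcal N}_n/A(k^2)$. Since $A$ has no zeroes, decaying solutions are unique up to gauge.

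### 4.2 Second order

**Lemma 2.** *Let $\omega(p_1,\dots,p_n)$ be continuous and homogeneous of degree $\alpha$, and negative at non-zero points with $\sum p_i=0$. Let $\omega_*\ge0$ bound $\omega$ when $|\sum p_i|=1$. Suppose that $f\lesssim e^\omega\prod_{j=1}^{n-1}|q_j|^{-2}$, where the $q_j$ are partial sums of the momenta that form coordinates on $\sum p_i=k$. Then the integral of $|f|$ at fixed $k$ is $\lesssim e^{\omega_*|k|^\alpha}$. The same holds on a scale-invariant subregion, with $\omega_*$ a bound on that subregion.*

*Proof.* By compactness, there are $\Lambda,c>0$ such that $\omega\le-c\sum|p_i|^\alpha$ whenever $\max|p_i|\ge\Lambda|k|$. The contribution of this region is bounded. On its complement, the weights $|q_j|^{-2}$ integrate to $O(|k|^{n-1})$, and the exponent is at most $(\omega_*+n\kappa\Lambda^\alpha)|k|^\alpha$. ∎

By (2.7) and (4.1), the exponents in $\hat{\mathcal N}_2$ are $-|p_1|^\alpha$, $-|p_2|^\alpha$ and $|k|^\alpha-|p_1|^\alpha-|p_2|^\alpha$. Set $b=1-2^{1-\alpha}$. Convexity and Lemma 2 give

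$$\hat{\mathcal N}_2\lesssim e^{b|k|^\alpha},\qquad\hat h_2\lesssim|k|^{-2}e^{-(1-b)|k|^\alpha}.\tag{4.3}$$

Since $b<1$, the second-order metric is smooth for every $\sigma$.

### 4.3 Third order

Write $d_i=d_{p_i}$, $P=p_1+p_2$, $p_3=k-P$ and $d_{12}=-\mathsf G_PI_3(d_1,d_2,\cdot)/A(P^2)$. For a test wave $\psi$ of momentum $p_4=-k$,

$$\psi\cdot\hat{\mathcal N}_3(k)=\frac16\int\frac{d^3p_1\,d^3p_2}{(2\pi)^6}\,\frac{I_4(d_1,d_2,d_3,\psi)+\big[I_3(d_{12},d_3,\psi)+\text{cyclic}\big]}{A(p_1^2)A(p_2^2)A(p_3^2)} .\tag{4.4}$$

We apply (4.1) to each vertex. The weights are $\sum p_i^2/\prod p_i^2$ for the first term and $(P^{-2}+p_3^{-2})(p_1^{-2}+p_2^{-2})$ for the second. Both are sums of weights allowed in Lemma 2. Up to permutations, the possible exponents are the following.

| Exponent | Maximum at $\lvert k\rvert=1$ |
|---|---|
| $-\lvert p_2\rvert^\alpha-\lvert p_3\rvert^\alpha$ | $0$ |
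| $-\lvert P\rvert^\alpha-\lvert p_2\rvert^\alpha$ | $0$ |
| $\lvert k\rvert^\alpha-\lvert P\rvert^\alpha-\lvert p_2\rvert^\alpha-\lvert p_3\rvert^\alpha$ | $b$ |
| $\lvert k\rvert^\alpha-\lvert p_1\rvert^\alpha-\lvert p_2\rvert^\alpha-\lvert p_3\rvert^\alpha$ | $1-3^{1-\alpha}$ |
| $\omega_{12}=\lvert P\rvert^\alpha-\lvert p_1\rvert^\alpha-\lvert p_2\rvert^\alpha-\lvert p_3\rvert^\alpha$ | $\beta$ |

All five satisfy the negativity condition, so (4.4) converges absolutely.

At fixed $P$, strict convexity places the maximum of $\omega_{12}$ at $p_1=p_2$. The remaining function $b|P|^\alpha-|P-k|^\alpha$ is greatest with $P$ along $k$. Differentiation gives the unique maximum

$$p_1=p_2=\frac\lambda2k,\qquad p_3=-(\lambda-1)k,\qquad\lambda=\frac1{1-b^{1/(\alpha-1)}},\qquad\beta=(\lambda-1)^{\alpha-1}.\tag{4.5}$$

For $l=1$ we have $\lambda=2$ and $\beta=1$. For $l\ge2$ we have $b>2^{1-\alpha}$, so $\lambda>2$ and $\beta>1$. In both cases $\beta$ exceeds every other entry of the table.

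Let $U$ be a ball about (4.5) whose radius is a small fixed multiple of $|k|$. Outside $U$ and its two cyclic images, the integral (4.4) is $O(e^{(\beta-c)|k|^\alpha})$ for some $c>0$. The terms containing $d_{13}$ or $d_{23}$ obey the same bound inside $U$, because they do not involve $\omega_{12}$.

These bounds also settle two points about (4.2).

*Conservation.* The identity $\partial_\mu\mathcal E^{\mu\nu}+\Gamma^\nu_{\rho\lambda}\mathcal E^{\rho\lambda}=0$ holds for the vertices. It may be integrated through third order, because the second-order terms grow at most like $e^{b|p|^\alpha}$ and are convolved with $\hat h_1$. At order $n=2,3$ it gives $\partial_\mu\mathcal N_n^{\mu\nu}=-\Gamma^{\nu\,(n-1)}_{00}(0)\,\delta^3$, which vanishes by spherical symmetry.

*Agreement with (2.5).* Expanding (2.4) gives a bounded $\hat X_1$ and $\hat X_2\lesssim e^{b|p|^\alpha}$. At third order and fixed $k$, the field $\hat X_2(p)$ is integrated against either $\hat h_1(k-p)$ or $(uv)[p^2,(k-p)^2]$, up to factors of polynomial growth. Both are $\lesssim e^{-|p|^\alpha}$ at large $p$. We can therefore eliminate $X$ under the integrals, and the identity preceding (2.5) returns (4.2). The two theorems concern the same equations.

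### 4.4 The dominant term

On $U$, the node $s=P^2$ exceeds all the other nodes by a fixed factor. It occurs at most once in each divided difference, because complementary sets cannot be nested. We use

$$\mathcal F[s,s_1,\dots,s_j]=\frac{\mathcal F(s)}{\prod_i(s-s_i)}+\Big(\frac{\mathcal F(\cdot)}{\cdot-s}\Big)[s_1,\dots,s_j].$$

The second term is smaller than the first by a factor $O(e^{-c|k|^\alpha})$.

To find the coefficient of $\mathcal F(s)$, cut each chain at this node. The factors on the side of waves 1 and 2 sum to

$$\widetilde{\mathcal R}_{12}=\mathcal R_{12}+\frac{V_1\mathcal R_2}{s-p_2^2}+\frac{V_2\mathcal R_1}{s-p_1^2},\tag{4.6}$$

where subscripts denote the part linear in each indicated wave. Since $V$ is symmetric, the factors on the other side sum to the corresponding expression. If a side contains only one wave, it gives the linearised curvature of that wave. The cut has two orientations, so the coefficients of $\mathcal F(s)$ are

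$$\begin{aligned}
I_4(d_1,d_2,d_3,\psi):&\quad2Q(\widetilde{\mathcal R}_{12},\widetilde{\mathcal R}_{34}),\\
I_3(d_{12},d_3,\psi):&\quad2Q(\mathcal R^{\rm lin}[d_{12}],\widetilde{\mathcal R}_{34}),\\
I_3(d_1,d_2,e):&\quad2Q(\widetilde{\mathcal R}_{12},\mathcal R^{\rm lin}[e]),
\end{aligned}$$

where $e$ is any wave of momentum $-P$.

The last expression is gauge invariant in $e$, so the projection in $\mathsf G_P$ leaves it unchanged. By (2.6) and $A(s)/s=\mathcal F(s)+1/s$, the wave $d_{12}$ is exponentially close to the de Donder wave $d^0_{12}$ determined by

$$Q(H,\mathcal R^{\rm lin}[e])=0\quad\text{for all }e,\qquad H=\widetilde{\mathcal R}_{12}+\mathcal R^{\rm lin}[d^0_{12}].\tag{4.7}$$

Adding the three cyclic regions, we obtain

$$\psi\cdot\hat{\mathcal N}_3=\frac12\int_U\frac{d^3p_1\,d^3p_2}{(2\pi)^6}\frac{\mathcal F(P^2)\,B}{A(p_1^2)A(p_2^2)A(p_3^2)}+O\big(e^{(\beta-c)|k|^\alpha}\big),\qquad B=2Q(H,\widetilde{\mathcal R}_{34}).\tag{4.8}$$

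For a real polarisation $\psi$, the function $B$ is real, rational, regular on $U$ and homogeneous of degree $-2$. We need only its value at (4.5).

### 4.5 Evaluating the coefficient

At (4.5) all momenta lie along one axis, which we call $z$. Take $\psi$ diagonal with $\psi_{xx}=\psi_{yy}$. The waves then combine into a metric of the form

$$ds^2=-e^{2\phi(z)}dt^2+e^{2\chi(z)}(dx^2+dy^2)+e^{2\zeta(z)}dz^2 .$$

By reflection symmetry, every curvature tensor in (4.6)–(4.8) has only sectional components $K_{ab}=R^{ab}{}_{ab}$ (no sum). Group these as

$$\mathsf a=(K_{zt},K_{zx},K_{zy}),\qquad\mathsf b=(K_{xy},K_{ty},K_{tx}),$$

and let $\Sigma$ denote the sum of the three entries. Then

$$R=2\Sigma(\mathsf a+\mathsf b),\qquad R_{\mu\nu}R^{\mu\nu}=[\Sigma(\mathsf a+\mathsf b)]^2+|\mathsf a-\mathsf b|^2,\qquad\mathcal G=8\,\mathsf a\cdot\mathsf b,$$

and (2.1) becomes

$$Q=|\mathsf a+\mathsf b|^2-[\Sigma(\mathsf a+\mathsf b)]^2-4\sigma\,\mathsf a\cdot\mathsf b .$$

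The linearised curvature of a diagonal wave has $\mathsf b=0$ and arbitrary $\mathsf a$. Condition (4.7) therefore says that $Q$ is stationary in $\mathsf a$. This happens at $\mathsf a+\mathsf b=2\sigma\mathsf b-\sigma(\Sigma\mathsf b)(1,1,1)$, where

$$Q=4\sigma(1-\sigma)|\mathsf b|^2+2\sigma^2(\Sigma\mathsf b)^2.$$

By (4.7), $B$ is also independent of the $\mathsf a$ components of $\widetilde{\mathcal R}_{34}$. Polarisation gives

$$B=8\sigma(1-\sigma)\,\mathsf b_{12}\cdot\mathsf b_{34}+4\sigma^2(\Sigma\mathsf b_{12})(\Sigma\mathsf b_{34}).\tag{4.9}$$

In this metric, covariant derivatives along $t,x,y$ act algebraically and are proportional to $\phi'$ or $\chi'$. Hence $\Box$ mixes frame components only at second order in the waves, and the terms $V_i\mathcal R_j$ in (4.6) have $\mathsf b=0$. We can therefore read off $\mathsf b_{12}$ and $\mathsf b_{34}$ from the exact curvature

$$\mathsf b=-e^{-2\zeta}(\chi'^2,\ \phi'\chi',\ \phi'\chi').$$

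The waves $d_1,d_2,d_3$ have $\chi_j=-\phi_j$, so

$$\mathsf b_{12}=2\phi_1'\phi_2'\,(-1,1,1),\qquad\mathsf b_{34}=\phi_3'\,(2\chi_4',\ \phi_4'-\chi_4',\ \phi_4'-\chi_4').$$

Substitution in (4.9) yields

$$B=16\sigma\,\phi_1'\phi_2'\phi_3'\,\big[(2-\sigma)\phi_4'-4(1-\sigma)\chi_4'\big].$$

The amplitudes are $\phi_j'=-i/(2p_j)$ for $j\le3$, together with $\phi_4'=ik\psi_{00}/2$ and $\chi_4'=-ik\psi_{xx}/2$. At (4.5) we find

$$B=\frac{4\,\Theta(\psi)}{\lambda^2(\lambda-1)k^2},\qquad\Theta(\psi)=\sigma\big[(2-\sigma)\psi_{00}+4(1-\sigma)\psi_{xx}\big].\tag{4.10}$$

This vanishes identically at $\sigma=0$, in agreement with the independent argument of Section 3.

Two test waves will suffice:

$$\begin{aligned}
\psi_{\mu\nu}=\delta_{\mu\nu}:&\qquad\psi\cdot G_{\rm lin}=2\Delta\Phi,&&\Theta=\sigma(6-5\sigma),\\
\psi_{\mu\nu}=\eta_{\mu\nu}:&\qquad\psi\cdot G_{\rm lin}=-R_{\rm lin},&&\Theta=\sigma(2-3\sigma).
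\end{aligned}\tag{4.11}$$

### 4.6 Simplest choice of $\gamma$

Let $\gamma(s)=s$ and write $p_{1,2}=P/2\pm q$. On $U$ we may replace $\mathcal F(P^2)$ by $e^{P^2}/P^2$, with an exponentially small relative error. The exponent in (4.8) is then

$$P^2-p_1^2-p_2^2-p_3^2=k^2-\tfrac12(P-2k)^2-2q^2,$$

and its exponential integrates to $\pi^3e^{k^2}$. At the maximum, $B/P^2=\Theta/(4k^4)$. The linear Taylor terms of $B/P^2$ integrate to zero, and the remainder contributes $O(k^{-6})$. By (4.2),

$$\psi\cdot\hat G_{\rm lin}[h_3]=-\frac{\Theta(\psi)}{512\pi^3k^4}+O(k^{-6}).$$

The choices (4.11) give

$$\hat\Phi_3=\frac{\sigma(6-5\sigma)}{1024\pi^3k^6}+O(k^{-8}),\qquad\widehat{\Delta R_{\rm lin}[h_3]}=\frac{\sigma(3\sigma-2)}{512\pi^3k^2}+O(k^{-4}).$$

Both transforms are locally integrable by Lemma 2. Up to smooth functions, the tails $k^{-6}$ and $k^{-2}$ transform to $r^3/96\pi$ and $1/4\pi r$. The two remainders transform to $C^4$ and continuous functions respectively.

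All other third-order terms in $\Box R$ are built from the smooth fields $h_1$ and $h_2$. The same is true of the terms produced by substituting $\epsilon=8\pi Gm+O(m^2)$. Multiplying by $(8\pi Gm)^3$ and restoring $M$ gives (1.3) and (1.4).

Both $\Box R$ and $\Phi$ are scalars, the latter being fixed by the norm of the static Killing vector. A smooth change of spatial coordinates, expanded about the identity in powers of $m$, changes their third-order coefficients only by smooth terms. It cannot remove the singularity.

### 4.7 More general choice of $\gamma$

Let $l\ge2$ and $\sigma\ne0$. At least one test wave in (4.11) has $\Theta\ne0$. For this wave, $B$ has a fixed sign on $U$ if $U$ is small enough. Lemma 2 bounds the integral (4.8) from above, and restriction to a unit ball about (4.5) bounds it from below. Dividing by $A(k^2)$ gives

$$\psi\cdot\hat G_{\rm lin}[h_3]=-\operatorname{sgn}(\Theta)\,\exp\big[(\beta-1+o(1))\,|k|^{2l}\big],\qquad\beta>1 .$$

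Its pairing with translates of a non-negative bump function grows faster than every polynomial in the translation. This is impossible if $h_3$ is a tempered distribution, which completes the proof of Theorem 2. ∎

## 5 Conclusion

#### Outline of results

For every polynomial exponent, we extended the linear potential of [1] to an exact, geodesically complete solution of IDG in the Weyl basis. For every other action in (1.2), the same potential develops a singularity at third order. The propagator alone therefore does not decide whether a point mass is resolved, and the extended Gauss–Bonnet term cannot be discarded beyond linear order.

Section 4.5 shows why. The components $\mathsf b$, which include the effective pressure supporting the smeared mass, are products of two first-order fields. Their Fourier transforms decay more slowly than the propagator, and no second-order correction to the metric can change them. The form factor amplifies them unless the action depends only on $\mathsf a+\mathsf b$, which requires $\sigma=0$.

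Two questions remain open.

*Heavier sources.* Theorem 1 requires small $GmM$, and we have not estimated the threshold. It makes no statement about black holes or about stability.

*Other solutions and actions.* Theorem 2 concerns the expansion in the mass. It does not exclude solutions with no such expansion, and it does not cover actions with non-proportional form factors or higher powers of the curvature.

## References

[1] J. Edholm, *Infinite Derivative Gravity: A finite number of predictions*, PhD thesis, Lancaster University, arXiv:1904.10248.

[2] T. Biswas, E. Gerwick, T. Koivisto and A. Mazumdar, *Towards singularity and ghost free theories of gravity*, arXiv:1110.5249.

[3] L. Modesto, *Super-renormalizable quantum gravity*, arXiv:1107.2403.

[4] A. A. Tseytlin, *On singularities of spherically symmetric backgrounds in string theory*, Phys. Lett. B 363 (1995) 223.

[5] J. Edholm, A. S. Koshelev and A. Mazumdar, *Behavior of the Newtonian potential for ghost-free gravity and singularity-free gravity*, arXiv:1604.01989.

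[6] N. Burzillà, B. L. Giacchini, T. de Paula Netto and L. Modesto, *Higher-order regularity in local and nonlocal quantum gravity*, arXiv:2012.11829.

[7] L. Buoninfante, B. L. Giacchini and T. de Paula Netto, *Black holes in non-local gravity*, arXiv:2211.03497.

[8] T. de Paula Netto, B. L. Giacchini, N. Burzillà and L. Modesto, *On effective models of regular black holes inspired by higher-derivative and nonlocal gravity*, arXiv:2308.12251.

[9] A. S. Koshelev, J. Marto and A. Mazumdar, *Schwarzschild 1/r-singularity is not permissible in ghost free quadratic curvature infinite derivative gravity*, arXiv:1803.00309.

[10] Y.-D. Li, L. Modesto and L. Rachwał, *Exact solutions and spacetime singularities in nonlocal gravity*, arXiv:1506.08619.

[11] I. Kolář, T. Málek and A. Mazumdar, *Exact solutions of non-local gravity in a class of almost universal spacetimes*, arXiv:2103.08555.

[12] P. Bueno, P. A. Cano, R. A. Hennigar and Á. J. Murcia, *Regular black holes in nonlocal quasitopological gravity*, arXiv:2607.07790.

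[13] T. Biswas, A. Conroy, A. S. Koshelev and A. Mazumdar, *Generalized ghost-free quadratic curvature gravity*, arXiv:1308.2319.

[14] G. Calcagni, L. Modesto and G. Nardelli, *Initial conditions and degrees of freedom of non-local gravity*, arXiv:1803.00561.

[15] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton University Press, 1970.

[16] M. Haase, *The Functional Calculus for Sectorial Operators*, Birkhäuser, 2006.

[17] M. J. Duff, *Quantum tree graphs and the Schwarzschild solution*, Phys. Rev. D 7 (1973) 2317.

[18] S. Talaganis, T. Biswas and A. Mazumdar, *Towards understanding the ultraviolet behavior of quantum loops in infinite-derivative theories of gravity*, arXiv:1412.3467.
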